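\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diml}{\dim_{\mathrm{l}}}
\newcommand{\dimr}{\dim_{\mathrm{r}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defprop}[theorem]{Definition and Proposition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
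\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Orbifold equivalence and the\\ Hodge structure of a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume form generates a simple Hodge structure $T(V)$ in the vanishing cohomology of a homogeneous potential $V$. We show that two potentials are orbifold equivalent exactly when an algebraic cycle identifies these Hodge structures.

Together with the parity of the number of variables, $T(V)$ is a complete invariant for all potentials of central charge $c<6$, and for invertible potentials of any central charge. The known ADE classification is the case $c<3$. The second result, and one case of the first, use the recent proof of the Hodge conjecture for CM abelian varieties. The full Hodge conjecture would extend the classification to all potentials. We also show that ungraded matrix factorisations give no further equivalences.
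\end{abstract}

\tableofcontents

\section{Introduction and summary}\label{sec:intro}

We work over $\C$. A \textsl{potential} is a polynomial $V\in\C[x_1,\dots,x_m]$, $m\geqslant1$, which has an isolated critical point at the origin and is homogeneous of weight $1$ for some weights $q_i\in\Q_{>0}$ of the variables. We write $J_V$ for its Jacobi ring and set
\[
\alpha(V)=\sum_i q_i\,,\qquad \hat c(V)=m-2\alpha(V)\,,\qquad c(V)=3\,\hat c(V)\,.
\]
The number $c(V)$ is the \textsl{central charge}. The socle of $J_V$ is the one-dimensional part of top weight $\hat c(V)$. The residue $\lambda_V:J_V\to\C$ is non-zero on the socle and vanishes in all other weights.

Let $W\in\C[y_1,\dots,y_n]$ be a second potential. A finite-rank matrix factorisation $(X,d_X)$ of $W-V$ has a Chern character
\[
\ch(X)=\str\big(\partial_{x_1}d_X\cdots\partial_{x_m}d_X\,\partial_{y_1}d_X\cdots\partial_{y_n}d_X\big)\in J_V\otimes J_W
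\]
and, up to signs which will not matter, the \textsl{quantum dimensions} \cite{CM}
\[
\diml(X)=(1\otimes\lambda_W)\ch(X)\,,\qquad \dimr(X)=(\lambda_V\otimes1)\ch(X)\,.
\]
The potentials are \textsl{orbifold equivalent}, $V\sim W$, if both are non-zero for some graded $X$ \cite{CR,CRR}. This is an equivalence relation. It is compatible with adding a potential in new variables, and $V\sim V+u^2+v^2$ \cite[Prop.\,1.2]{CRR}. In particular $V\sim W$ if and only if $V+z^2\sim W+z^2$.

Orbifold equivalence forces $m\equiv n \bmod 2$ and $c(V)=c(W)$. The main theorem of Carqueville, Ros Camacho and Runkel \cite[Thm.\,1.5]{CRR} says that these conditions are sufficient for simple singularities, that is, for $c<3$. Later work treated the exceptional unimodal singularities \cite{NR,RW}, some bimodal ones \cite{KR}, and pairs related by a finite group action \cite{Io,Ra}. All of these results exhibit a factorisation. Here we decide existence by Hodge theory instead. This section states the results, Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:comparison} derives the corollaries.

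\subsection{The Hodge structure of a potential}

By a \textsl{fractional Hodge structure} we mean a finite-dimensional $\Q$-vector space $H$ with a decomposition $H\otimes\C=\bigoplus_{r\in\Q}H^r$ such that $\overline{H^r}=H^{-r}$. We call $r$ the \textsl{charge}. Morphisms are $\Q$-linear maps preserving charges, and charges add in tensor products.

Let $F_V=V^{-1}(1)$ be the Milnor fibre and $H(V)=\widetilde H^{m-1}(F_V;\Q)$. The mixed Hodge structure and the monodromy make $H(V)$ a semisimple, self-dual fractional Hodge structure, as we recall in Section~\ref{subsec:vanishing}. Its charges lie between $-\hat c(V)/2$ and $\hat c(V)/2$. The part of lowest charge is a line, spanned by the class of the volume form $dx=dx_1\wedge\dots\wedge dx_m$.

\begin{defprop}\label{def:T}
Let $T(V)\subset H(V)$ be the smallest fractional Hodge substructure whose complexification contains the class of $dx$. It is simple and self-dual, and it occurs in $H(V)$ with multiplicity one.
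\end{defprop}

There is an isomorphism $H(W-V)\cong H(V)\otimes H(W)$. If $m+n=2p$, every $p$-dimensional subvariety $Z$ of $\{W=V\}$ has a class $\cl(Z)$ in $H^{2p}(\C^{2p},F_{W-V};\Q)=H(W-V)$. We call rational combinations of such classes \textsl{algebraic}.

\begin{theorem}\label{thm:criterion}
Let $V$ and $W$ be potentials in $m$ and $n$ variables.
\begin{enumerate}
\item $V\sim W$ if and only if $m+n$ is even and some algebraic class in $H(V)\otimes H(W)$ has a non-zero component in $T(V)\otimes T(W)$.
\item If $V\sim W$, then $T(V)\cong T(W)$.
\item Assume the Hodge conjecture. If $m+n$ is even and $T(V)\cong T(W)$, then $V\sim W$.
\end{enumerate}
\end{theorem}

In \cite[Rem.\,1.8(i)]{CRR} it is left open whether ungraded factorisations can relate simple singularities of different central charge. They cannot, and more generally the equivalence class of a potential does not grow when all gradings are dropped:

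\begin{theorem}\label{thm:ungraded}
Let $V$ be a potential and let $g\in\C[\![y]\!]$ have an isolated critical point. Suppose that $g-V$ has a finite-rank matrix factorisation over $\C[\![x,y]\!]$ whose quantum dimensions are invertible in $J_V$ and $J_g$. Then $g$ becomes a potential after a formal change of coordinates, and $V\sim W$ for every potential $W$ obtained from $g$ in this way.
\end{theorem}

\subsection{Orbifold equivalence beyond simple singularities}

Our main result proves the conclusion of Theorem~\ref{thm:criterion}(iii) in the whole range $c<6$, in any number of variables and for all values of the moduli.

\begin{theorem}\label{thm:main}
Suppose $c(V)<6$. Then $V\sim W$ if and only if $m+n$ is even and $T(V)\cong T(W)$.
\end{theorem}

The range includes every potential in two variables. In this range the invariant is a classical object.

\begin{corollary}\label{cor:abelian}
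\begin{enumerate}
\item A potential with $0<c(V)<6$ in an even number of variables determines an abelian variety $A_V$, up to isogeny, with an action of the monodromy. Two such potentials are orbifold equivalent if and only if $A_V$ and $A_W$ are equivariantly isogenous.
\item Two potentials of the form $x_1^3+x_2^3+x_3^3+\mu\,x_1x_2x_3$ are orbifold equivalent if and only if the elliptic curves they define are isogenous.
\end{enumerate}
\end{corollary}

Part (ii) was predicted in \cite[Sect.\,1.1]{CRR}.

We call a potential \textsl{invertible} if it is a sum, in disjoint sets of variables, of chains and loops
\[
x_1^{p_1}x_2+\dots+x_{k-1}^{p_{k-1}}x_k+x_k^{p_k}\,,\qquad x_1^{p_1}x_2+\dots+x_{k-1}^{p_{k-1}}x_k+x_k^{p_k}x_1
\]
with all $p_i\geqslant2$, cf.~\cite{KS}. Chains of length one are Fermat monomials. Write $V=\sum_{i=1}^m x^{e_i}$ with $e_i\in\Z^m$, and define $a_i$ by $\sum_i a_ie_i=(1,\dots,1)$. These are the weights of the transposed potential. They satisfy $0<a_i\leqslant\frac12$ and $\sum_i a_i=\alpha(V)$. For an integer $t$ prime to their denominators put
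\[
r_V(t)=\sum_{i=1}^m\big(\langle ta_i\rangle-\tfrac12\big)\,,
\]
where $\langle-\rangle$ is the fractional part.

\begin{theorem}\label{thm:invertible}
Let $V$ and $W$ be invertible, and let $N$ be a common denominator of the weights of their transposes. Then $V\sim W$ if and only if $m+n$ is even and $r_V(t)=r_W(t)$ for all $t\in(\Z/N)^\times$.
\end{theorem}

The condition for $t=1$ is the equality of central charges. Recknagel and Weinreb \cite{RW} ask whether that alone suffices. They also leave open the case of $Q_{17}$ and $W_{17}$, the only two exceptional bimodal singularities with the same central charge.

\begin{corollary}\label{cor:examples}
The potentials $x^4+y^4$ and $x^3+y^6$ have the same central charge but are not orbifold equivalent. The potentials $Q_{17}=x^3+yz^2+xy^5$ and $W_{17}=x^4+xy^5+z^2$ are orbifold equivalent.
\end{corollary}

\begin{remark}\label{rem:intro}
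\begin{enumerate}
\item We use one result which is so far available only as a preprint \cite{OAI}; see \cite{Mi} for an account of it.
\begin{quote}
\textbf{(CM)} Every rational Hodge class on a complex abelian variety of CM type is algebraic.
\end{quote}
It enters the `if' part of Theorem~\ref{thm:invertible}. It enters Theorem~\ref{thm:main} and Corollary~\ref{cor:abelian}(i) only through the single potential
\begin{equation}\label{eq:Vstar}
V_*=x_1^2x_3+x_3^3x_4+x_4^3x_2+x_2^2x_1+x_5^3\,,\qquad c(V_*)=\tfrac{209}{35}\,.
\end{equation}
For $c\neq\frac{209}{35}$ these two results are independent of (CM), as are all other results above.

\item We do not prove the conclusion of Theorem~\ref{thm:criterion}(iii) for all potentials. By part (i) of that theorem, what is missing is the algebraicity of a Hodge class. Already at $c=6$ this includes Hodge classes on products of two cubic fourfolds.

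\item When all weights are equal, the relation between Chern characters of matrix factorisations and Hodge classes on hypersurfaces is studied in \cite{BFK,BW,FK}. Topological Chern characters of factorisations appear in \cite{Br,Sho}. Proposition~\ref{prop:chern} is a weighted version of this relation, which we prove directly. Fractional gradings on Hodge structures go back to \cite{An}. The monomial maps of Section~\ref{subsec:invertible} are due to Shioda \cite{Sh}, and the use of rational curves in Section~\ref{subsec:six} follows an idea of \cite{CoMu}.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

We first express quantum dimensions through $H(V)\otimes H(W)$. Then we reduce the construction of orbifold equivalences to that of cycles on $F_V\times F_W$, and finally we find these cycles. Cohomology has rational coefficients unless stated otherwise, and Tate twists are suppressed.

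\subsection{Vanishing cohomology}\label{subsec:vanishing}

Let $\Eu=\sum_i q_ix_i\partial_{x_i}$ be the Euler field, and let $h$ be the monodromy $x_i\mapsto e^{2\pi \mathrm{i}q_i}x_i$. We give $dx_i$ the weight $q_i$. For a polynomial $m$-form $\omega$ of weight $a$, let $[\omega]\in H(V)\otimes\C$ be the class of $\Gamma(a)\,\iota_\Eu\omega|_{F_V}$, and extend linearly. Then $h^*[\omega]=e^{2\pi\mathrm{i}a}[\omega]$.

If $\delta$ is a reduced $(m-1)$-cycle in $F_V$ and $C\delta=\{(s^{q_i}x_i)_i\mid s\geqslant0,\ x\in\delta\}$ is its cone, then
\begin{equation}\label{eq:period}
\langle[\omega],\delta\rangle=\int_{C\delta}e^{-V}\omega\,.
\end{equation}
By Stokes' theorem $[dV\wedge\eta]=[d\eta]$. Let $P_a$ be the span of all $[\omega]$ with $\omega$ of weight at most $a$. We use the following results of Steenbrink \cite{St}.
\begin{itemize}
\item[-] The classes of a homogeneous basis of $J_V\,dx$ form a basis of $H(V)\otimes\C$. With the previous relation this identifies $P_a/P_{<a}$ with the weight $a$ part of $J_V\,dx$.
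\item[-] The $h$-invariant part of $H(V)$ is pure of weight $m$. Its $h$-stable complement is pure of weight $m-1$. Both are polarisable.
\item[-] The $k$-th step of the Hodge filtration is $P_{m-k}$.
\end{itemize}

Define $H(V)^{a-m/2}$ to be the $e^{2\pi\mathrm{i}a}$-eigenspace of $h^*$ in the Hodge summand of type $(m-1-\lfloor a\rfloor,\lfloor a\rfloor)$ if $a\notin\Z$, and of type $(m-a,a)$ if $a\in\Z$. This is a fractional Hodge structure, and $P_a$ is the sum of the parts of charge at most $a-m/2$. Hence
\begin{equation}\label{eq:charge}
H(V)^r=P_{m/2+r}\cap\overline{P_{m/2-r}}\;\cong\;(J_V)_{r+\hat c(V)/2}\,,
\end{equation}
where the subscript on $J_V$ denotes the weight. Since $h^*$ acts on $H(V)^r$ as $(-1)^me^{2\pi\mathrm{i}r}$, the subobjects of $H(V)$ are its $h$-stable Hodge substructures.

\begin{proof}[Proof of Proposition~\ref{def:T}]
Polarise the two pure summands $h$-invariantly. This provides complements to subobjects and an isomorphism of each subobject with its dual. The part of lowest charge is the line $\C[dx]$. So in a decomposition into simple objects exactly one summand has this charge. That summand has multiplicity one and equals $T(V)$.
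\end{proof}

Note that $T(V)$ has lowest and highest charge $\mp\hat c(V)/2$, so it determines $c(V)$. If $\alpha(V)\notin\Z$, then $T(V)$ lies in the summand of weight $m-1$.

Next we recall the Sebastiani--Thom isomorphism \cite{ST,SS} in the form we need.

\begin{lemma}\label{lem:ST}
There is an isomorphism $H(W\pm V)\cong H(V)\otimes H(W)$ of fractional Hodge structures which, for homogeneous forms, sends $[\omega\wedge\omega']$ to a non-zero multiple of $[\omega]\otimes[\omega']$. In particular $T(V+z^2)\cong T(V)$.
\end{lemma}

\begin{proof}
Cycles $\delta$ in $F_V$ and $\delta'$ in $F_W$ have a join in $F_{V+W}$, whose cone is $C\delta\times C\delta'$. By \eqref{eq:period} and Fubini's theorem, the transpose of the join sends $[\omega\wedge\omega']$ to $[\omega]\otimes[\omega']$, up to a global sign. It is therefore bijective and preserves $P$. Being rational, it preserves charges by \eqref{eq:charge}. The substitution $x_i\mapsto e^{\pi\mathrm{i}q_i}x_i$ turns $V$ into $-V$. Finally, $H(z^2)$ is $\Q$ in charge zero.
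\end{proof}

\subsection{Matrix factorisations}\label{subsec:MF}

Let $f$ be a potential in variables $z_1,\dots,z_{2p}$. We write a factorisation $X$ of $f$ as a pair of square matrices $(A,B)$ with $AB=BA=f$. By \cite[Sect.\,3.2]{PV} the map
\begin{equation}\label{eq:bb}
\varphi\longmapsto\str(\partial_1d_X\cdots\partial_{2p}d_X\,\varphi)\,dz\in J_f\,dz
\end{equation}
vanishes on null-homotopic endomorphisms and does not depend on the order of the variables, and $\ch(X)$ is a homotopy invariant. Consequently
\begin{equation}\label{eq:omega}
\omega_X:=\tr\big((dB\wedge dA)^p\big)=\pm\tfrac12(2p)!\,\ch(X)\,dz\quad\text{in }J_f\,dz\,.
\end{equation}
These facts also hold for isolated singularities in a power series ring. If $X$ is graded, then $\omega_X$ has weight $p$ and $\ch(X)$ has weight $\hat c(f)/2$.

\begin{proposition}\label{prop:chern}
To each graded $X$ one can assign a rational class $\gamma(X)\in H(f)$ of charge zero, which corresponds under \eqref{eq:charge} to a non-zero multiple of $\ch(X)$. The classes $\gamma(X)$ span the space of algebraic classes.
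\end{proposition}

\begin{proof}
Let $Y=f^{-1}(0)$ and $U=\C^{2p}\setminus Y$. The matrix $A$ is invertible on $U$. Its odd Chern character in $H^{2p-1}(U)$ is represented by a non-zero multiple of $\tr((A^{-1}dA)^{2p-1})$. Let $\gamma(X)$ be the restriction of this rational class to $F_f$.

On $F_f$ we have $A^{-1}=B$ and $(A^{-1}dA)^2=-dB\wedge dA$. So the form above restricts to $\pm\eta$, where
\[
\eta=\tr\big(B\,dA\wedge(dB\wedge dA)^{p-1}\big)\,.
\]
The form $\eta$ has weight $p$ and $d\eta=\omega_X$. Cartan's formula gives $p\,\eta=\iota_\Eu\omega_X+d\iota_\Eu\eta$, so $\gamma(X)$ is a non-zero multiple of $[\omega_X]$. It is a real element of $P_p$ and hence has charge zero. Now \eqref{eq:omega} proves the first claim.

A finitely generated module $M$ supported on $Y$ has a localised Chern character $\ch^Y_p(M)\in H^{2p}(\C^{2p},U)\cong H^{2p-1}(U)$, with the following properties \cite{BFM,Iv}. It is additive in $M$, and it is a rational combination of classes of $p$-dimensional subvarieties of $Y$. For $M=\mathcal O_Z$ with $\dim Z=p$ it is the class of $Z$. If $M$ is the cokernel of a square matrix invertible on $U$, it is the odd Chern character of that matrix, up to sign.

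Taking $M=\coker A$ shows that $\gamma(X)$ is algebraic. Conversely, let $Z\subset Y$ have dimension $p$. Degenerating to the initial ideal makes $Z$ rationally equivalent in $Y$ to a $\C^\times$-invariant cycle, so we may assume that $\mathcal O_Z$ is graded. A high even syzygy of $\mathcal O_Z$ over $\mathcal O_Y$ is a graded maximal Cohen--Macaulay module. It is thus $\coker A$ for a graded factorisation $X$ \cite{Ei}. In the Grothendieck group it differs from $\mathcal O_Z$ by a multiple of $\mathcal O_Y=\coker f$. The latter contributes zero on $F_f$, where $f$ is constant. Hence $\gamma(X)=\pm\cl(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(i) and (ii)]
If $m+n$ is odd, $\ch(X)$ is the supertrace of an odd matrix and vanishes. Let $m+n$ be even and let $X$ be graded. Then $\diml(X)$ and $\dimr(X)$ are homogeneous of the opposite weights $\pm\frac12(\hat c(V)-\hat c(W))$. So they are both non-zero exactly when they are both non-zero constants.

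By Proposition~\ref{prop:chern} and Lemma~\ref{lem:ST}, $\diml(X)$ is a non-zero constant if and only if $\gamma(X)$ has a non-zero component in the line
\begin{equation}\label{eq:line}
H(V)^{-\hat c(V)/2}\otimes H(W)^{\hat c(W)/2}\,.
\end{equation}
The same holds for $\dimr(X)$ and the complex conjugate line. As $\gamma(X)$ is real, the two conditions are equivalent.

The line \eqref{eq:line} lies in the complexification of $T(V)\otimes T(W)$. The component of $\gamma(X)$ in $T(V)\otimes T(W)$ is rational of charge zero, so it is a morphism $T(V)^\vee\to T(W)$ between simple objects. If it is non-zero, it is an isomorphism. It is then non-zero on the line of highest charge, which means that $\gamma(X)$ has a non-zero component in \eqref{eq:line}. Thus $X$ has non-zero quantum dimensions if and only if $\gamma(X)$ has a non-zero component in $T(V)\otimes T(W)$, and in that case $T(V)\cong T(V)^\vee\cong T(W)$. The $\gamma(X)$ span the algebraic classes, so both claims follow.
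\end{proof}

To treat ungraded factorisations we pass to leading terms.

\begin{lemma}\label{lem:leading}
Let $X$ be a finite-rank factorisation of the potential $f$ over $\C[\![z]\!]$. There is a graded factorisation $X_0$ over $\C[z]$ such that $\ch(X)-\ch(X_0)$ is a sum of terms of weight greater than $\hat c(f)/2$.
\end{lemma}

\begin{proof}
Filter $\C[\![z]\!]$ and $R=\C[\![z]\!]/(f)$ by weighted order, so that $\gr R=\C[z]/(f)$. Consider a complete filtered module whose associated graded module is finitely generated. Lifting homogeneous generators gives a surjection from a filtered free module, which is strict by completeness. Hence forming the kernel commutes with $\gr$.

Start with $M=\coker A$, with the quotient filtration, and take such kernels $2p$ times over $R$. For the resulting module $M'$, the graded module $\gr M'$ is a $2p$-th syzygy, so it is maximal Cohen--Macaulay or zero. One further step over $\C[\![z]\!]$ gives
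\[
0\longrightarrow L_1\xrightarrow{\;A'\;}L_0\longrightarrow M'\longrightarrow0\,.
\]
Here $\gr L_1$ is free by the Auslander--Buchsbaum formula, so $L_1$ is filtered free. By strictness $B'=A'^{-1}f$ raises the order by at least $1$. The leading parts of $A'$ and $B'$ therefore form a graded factorisation $X_0$, and $\ch(A',B')$ equals $\ch(X_0)$ up to terms of higher weight. Since $M'$ is an even syzygy of $M$, the factorisation $(A',B')$ is homotopy equivalent to $X$ \cite{Ei}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ungraded}]
Let $X$ be the given factorisation. The total number of variables is even, as before. The endomorphism $(g-V)\cdot1_X=d_X^2$ is null-homotopic, so \eqref{eq:bb} gives $(g-V)\ch(X)=0$ in $J_V\otimes J_g$. Euler's relation says that $V=0$ in $J_V$. Applying $\lambda_V\otimes1$ yields $g\cdot\dimr(X)=0$, hence $g=0$ in $J_g$. By Saito's theorem \cite{Sa}, an isolated singularity which lies in its Jacobi ideal is a potential in suitable coordinates.

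Invertibility of the quantum dimensions implies that $\ch(X)|_{y=0}\in J_V$ and $\ch(X)|_{x=0}\in J_g$ are non-zero. By \eqref{eq:omega} a change of the coordinates $y$ multiplies $\ch(X)$ by a unit, so this remains true when $g$ is replaced by $W$. By Lemma~\ref{lem:leading} both restrictions only have terms of weight at least $\frac12(\hat c(V)+\hat c(W))$. Their weights are at most $\hat c(V)$ and $\hat c(W)$, respectively. Therefore $\hat c(V)=\hat c(W)$, and both restrictions are non-zero socle elements which agree with those of $\ch(X_0)$. So $X_0$ has non-zero quantum dimensions.
\end{proof}

Applied to the unit factorisation, the theorem shows that potentials related by a formal change of coordinates are orbifold equivalent, whatever their weights.

\subsection{Correspondences}\label{subsec:corr}

Let $m\geqslant2$ and $\alpha(V)\notin\Z$. If $S$ is smooth and projective, an algebraic cycle on $S\times F_V$ induces morphisms of Hodge structures $H^k(S)\to H(V)$. Let $\K$ be a class of such pairs $(S,k)$. We say that $T(V)$ is \textsl{dominated by $\K$} if it lies in a sum of images of these morphisms with $(S,k)\in\K$.

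\begin{proposition}\label{prop:dominated}
Let $m,n\geqslant2$, $m+n=2p$, $\alpha(V)\notin\Z$ and $T(V)\cong T(W)$. Suppose that $T(V)$ and $T(W)$ are dominated by $\K$, and that all Hodge classes in $H^k(S)\otimes H^l(S')$ are algebraic for $(S,k),(S',l)\in\K$. Then $V\sim W$.
\end{proposition}

\begin{proof}
We have $c(V)=c(W)$, so also $\alpha(W)\notin\Z$. The isomorphism gives a non-zero rational class $\xi\in T(V)\otimes T(W)$ of charge zero. As in the proof of Theorem~\ref{thm:criterion}, it has a non-zero component in \eqref{eq:line}. Viewed in $H^{2p-2}(F_V\times F_W)$, it is a Hodge class of type $(p-1,p-1)$ which is invariant under $h\times h$.

Polarisable Hodge structures are semisimple, so $\xi$ lifts to a Hodge class in a sum of spaces $H^k(S)\otimes H^l(S')$. This lift is algebraic. Applying the correspondences, we find a cycle $Z_0$ of dimension $p-1$ on $F_V\times F_W$ with class $\xi$. After averaging, $Z_0$ is invariant under $h\times h$.

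Put $f=W-V$, $Y=f^{-1}(0)$ and $U=\C^{2p}\setminus Y$. The submanifold $M=F_V\times\C^n$ is transverse to the $\C^\times$-orbits. It meets them in orbits of $h\times h$, and $M\cap Y=F_V\times F_W$. Hence $Z_0$ is the intersection of $M$ with a $\C^\times$-invariant cycle $Z$ of dimension $p$ on $Y$. We show that $\cl(Z)$ has a non-zero component in \eqref{eq:line}.

Choose homogeneous bases $\omega_i$ of $J_V\,dx$ and $\omega'_j$ of $J_W\,dy$, of weights $b_i$ and $b'_j$. Since $F_f$ has no cohomology in degree $2p-2>0$, the Wang sequence identifies $H^{2p-1}(U)$ with the invariant part of $H(f)$. So the class of $Z$ in $H^{2p-1}(U)$ is represented by a closed form
\[
\sum_{i,j}\kappa_{ij}\,\frac{\iota_\Eu(\omega_i\wedge\omega'_j)}{f^{\,k_{ij}}}\,,\qquad \kappa_{ij}\in\C\,,
\]
where the sum runs over the pairs with $k_{ij}=b_i+b'_j\in\Z$. Restrict this form to $M\setminus Y$ and take its Leray residue along $M\cap Y$. By transversality the result is the class $\xi$ of $Z_0$, up to a non-zero constant.

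On the other hand, the $(i,j)$-th form restricts to $\iota_\Eu\omega_i\wedge\omega'_j/(W-1)^{k_{ij}}$. In the coordinates $(s^{q'_l}y_l)_l$ with $y\in F_W$, where the $q'_l$ are the weights of $W$, we have $W=s$ and $\omega'_j=s^{b'_j-1}ds\wedge\iota_\Eu\omega'_j$. So the residue of this form is a scalar multiple of $[\omega_i]\otimes[\omega'_j]$.

Consider the pair $(i,j)$ for which $\omega_i$ spans the lowest and $\omega'_j$ the highest weight. For a class of charge zero, the coefficient of this basis vector is its component in \eqref{eq:line}. The coefficient is non-zero for $\xi$, so $\kappa_{ij}\neq0$. By Lemma~\ref{lem:ST} it is then non-zero for $\cl(Z)$, and Theorem~\ref{thm:criterion}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(iii)]
Adding the same number of squares to $V$ and $W$, we may assume $m,n\geqslant2$ and $\alpha(V)\notin\Z$. Then $T(V)$ lies in the lowest weight part of $H^{m-1}(F_V)$, which is the image of the cohomology of a smooth projective compactification. The same holds for $W$. Now apply Proposition~\ref{prop:dominated} with $\K$ the class of all pairs.
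\end{proof}

\subsection{Invertible potentials}\label{subsec:invertible}

Let $V$ be invertible. Adding squares changes neither $T(V)$ nor $r_V$, so we assume $m\geqslant2$ and $\alpha(V)\notin\Z$. Let $N_V$ be the least common denominator of the $a_i$. Let $T_a$ be the fractional Hodge structure on $\Q(\zeta)$, $\zeta=e^{2\pi\mathrm{i}/N_V}$, in which the eigenline belonging to the embedding $\zeta\mapsto\zeta^t$ has charge $r_V(t)$.

\begin{proposition}\label{prop:invertible}
We have $T(V)\cong T_a$, and $T(V)$ is dominated by the cohomology of abelian varieties of CM type.
\end{proposition}

\begin{proof}
Choose a multiple $D\geqslant3$ of the determinant of the $e_i$, and put $\Phi=\sum_iu_i^D$. There is an isogeny of tori $\phi:(\C^\times)^m\to(\C^\times)^m$ with $\phi^*x^{e_i}=u_i^D$. It respects the Euler fields and the monodromies, and $\phi^*dx$ is a non-zero multiple of $\prod_iu_i^{Da_i-1}du$. It restricts to a finite covering $F_\Phi^\circ\to F_V^\circ$, where ${}^\circ$ denotes intersection with the torus.

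Under $\mu_D^m$ the space $H(\Phi)\otimes\C$ splits into distinct eigenlines. They are spanned by the classes $[\prod_iu_i^{Db_i-1}du]$ with $b_i\in\frac1D\Z\cap(0,1)$, of charge $\sum_i(b_i-\frac12)$. The Galois conjugates of the line $b=a$ are the lines $b=\langle ta\rangle$, and together they span a copy of $T_a$ in $H(\Phi)$.

This copy injects into $H^{m-1}(F_\Phi^\circ)$. Indeed, the kernel of restriction comes from the Borel--Moore homology of the strata of $F_\Phi\setminus F_\Phi^\circ$. Some factor $\mu_D$ acts trivially on each stratum, while no factor acts trivially on a line of $T_a$.

The map $\phi^*:H(V)\to H^{m-1}(F_\Phi^\circ)$ is a morphism of mixed Hodge structures which commutes with monodromy. It sends $[dx]$ to a non-zero vector of the line $b=a$. By minimality and simplicity of $T(V)$ it embeds $T(V)$ into $T_a$. The image is rational, so it contains all Galois conjugate lines and equals $T_a$.

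Let $S\supset F_\Phi$ be the projective Fermat hypersurface. As $T_a$ has weight $m-1$, it lifts equivariantly to $H^{m-1}(S)$. The closure of the graph of $\phi$ in $S\times F_V$ induces a map from this lift to $H(V)$ which commutes with monodromy. The map is non-zero, because over $F_V^\circ$ it is $\phi_*$ and $\phi_*\phi^*=\deg\phi$. By multiplicity one its image is $T(V)$.

Finally, by the inductive structure of Fermat varieties \cite{SK}, $H^*(S)$ is spanned by images of the cohomology of powers of the Fermat curve under algebraic correspondences. The Jacobian of that curve is of CM type, and its cohomology surjects onto that of the curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invertible}]
We claim that $T(V)\cong T(W)$ if and only if $r_V=r_W$. An isomorphism identifies the lines of lowest charge, which are the lines $t=1$. It commutes with the action of $\operatorname{Aut}(\C)$ on coefficients, so it identifies the lines labelled $t$ for every $t\in(\Z/N)^\times$. Hence $r_V=r_W$. Conversely, if $r_V=r_W$, give the eigenlines of $\Q(e^{2\pi\mathrm{i}/N})$ these charges. The result is a sum of copies of $T(V)$ and also a sum of copies of $T(W)$, so these simple objects are isomorphic.

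Necessity now follows from Theorem~\ref{thm:criterion}(ii). Sufficiency follows from Propositions~\ref{prop:dominated} and~\ref{prop:invertible} together with (CM), since products of CM abelian varieties are of CM type.
\end{proof}

\subsection{Central charge less than six}\label{subsec:six}

Let $\K_1$ be the class of all pairs $(S,1)$. It satisfies the hypothesis of Proposition~\ref{prop:dominated} by the Lefschetz theorem on $(1,1)$-classes. Our aim is to show that for $c<6$, apart from $V_*$, the Hodge structure $T(V)$ is dominated by $\K_1$.

\subsubsection*{Varieties of niveau one}

For a quasi-projective variety $Z$, possibly reducible, let $G_k(Z)$ be the part of lowest weight $-k$ of its $k$-th Borel--Moore homology. Proper surjections induce surjections on $G_k$, and for closed $Z'\subset Z$ the sequence
\[
G_k(Z')\longrightarrow G_k(Z)\longrightarrow G_k(Z\setminus Z')\longrightarrow0
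\]
is exact; see \cite[\S7]{Ja}. We say that $Z$ has \textsl{niveau one} if, for every $j\geqslant1$, the group $G_{2j-1}(Z)$ is the image of $G_{2j-1}(Z')$ for a closed subset $Z'$ of dimension at most $j$. For smooth $Z$ this means that the lowest weight part of each $H^{2i+1}(Z)$ is supported in codimension $i$.

\begin{lemma}\label{lem:niveau}
\begin{enumerate}
\item Niveau one passes to open subsets and to images under proper surjections. If a closed subset and its complement have niveau one, so does the whole variety.
\item Let $Q\to B$ be a smooth projective morphism to a smooth variety of niveau one. If divisor classes on $Q$ generate the cohomology ring of each fibre, then $Q$ has niveau one.
\item If each component of $Z$ has dimension at most two or is a uniruled threefold, then $Z\times\C^r$ has niveau one for all $r\geqslant0$.
\item If $m$ is even, $\alpha(V)\notin\Z$ and $F_V$ has niveau one, then $T(V)$ is dominated by $\K_1$.
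\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the two properties of $G_k$, by taking images and closures of the supports.

For (ii), the Leray--Hirsch theorem writes $H^*(Q)$, as a mixed Hodge structure, as a sum of copies of $H^*(B)$ multiplied by monomials in divisor classes. Flat pull-back preserves the codimension of supports, and multiplication by a divisor class raises it by one.

For (iii), by (i) and (ii) we may assume that $r=0$ and that $Z$ is smooth, projective and connected. In dimension at most two only $H_1$ needs attention, and it is carried by a curve by the Lefschetz hyperplane theorem. A uniruled threefold is the image of a smooth projective threefold birational to $\Sigma\times\PP^1$ for a smooth surface $\Sigma$. That threefold is the union of an open subset of $\Sigma\times\PP^1$ and a closed subset of dimension at most two, so (i) and (ii) apply.

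For (iv), put $m=2j$. Then $T(V)\subset G_{2j-1}(F_V)$, and this group comes from finitely many $j$-dimensional subvarieties of $F_V$. If $S$ is a smooth projective model of one of them, its contribution is the image of $H^1(S)\cong H_{2j-1}(S)$ under the graph of $S\dashrightarrow F_V$.
\end{proof}

\begin{lemma}\label{lem:uniruled}
Give $z_1,\dots,z_4$ positive rational weights $w_i$. If all monomials of a non-constant polynomial $G(z)$ have weight at most $\sum_iw_i$, then every component of $\{G=0\}$ is uniruled.
\end{lemma}

\begin{proof}
We may assume that $G$ is irreducible and that the $w_i$ are integers with greatest common divisor $1$. Let $Z$ be the closure of $\{G=0\}$ in the well-formed weighted projective space $\PP=\PP(1,w_1,\dots,w_4)$. Then $-(K_\PP+Z)$ is ample. On the normalisation $Z^\nu$, the pull-back of $K_\PP+Z$ is $K_{Z^\nu}$ plus an effective $\Q$-divisor \cite[Prop.\,4.5]{Ko}. So general complete intersection curves in $Z^\nu$ lie in the smooth locus and have negative canonical degree. By \cite{MM}, $Z$ is uniruled.
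\end{proof}

Write $\mm$ for the ideal generated by the variables.

\begin{lemma}\label{lem:quadric}
Let $V_0\in\mm^3$ be a potential in five variables with $\alpha(V_0)>\frac32$, of total degree at most two in $x_1,x_2$. Then the Milnor fibre of $V_0+w^2$ has niveau one.
\end{lemma}

\begin{proof}
Write $y=(x_3,x_4,x_5)$. Homogenise $V_0$ in $x_1,x_2$ to a quadratic form $\widetilde V_0(x_0,x_1,x_2;y)$. Let $\Delta(y)$ be its determinant and $\Delta_0(y)$ the minor belonging to $x_1,x_2$. They have weights $3-2q_1-2q_2$ and $2-2q_1-2q_2$. The Milnor fibre is open in the family of quadric surfaces
\[
Q=\big\{w^2+\widetilde V_0-x_0^2=0\big\}\subset\PP^3\times\C^3\,,
\]
whose discriminant is $\Delta-\Delta_0$. It suffices to show that $Q$ has niveau one.

We first check that $\Delta_0\neq0$. Modulo $(y)^2$ we have $V_0=\sum_jy_jQ_j(x_1,x_2)$ with binary quadratic forms $Q_j$. These have no common zero in $\PP^1$, because the critical point is isolated. So they are not all multiples of one square, and a general combination of them is non-degenerate. Thus $\Delta_0\neq0$, and $\Delta-\Delta_0\neq0$ by comparing weights.

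The locus $\{\Delta=\Delta_0\}$ has dimension at most two. It has a stratification such that over a finite cover of each stratum, $Q$ becomes a product with a fixed quadric. A quadric in $\PP^3$ is stratified by affine spaces. By Lemma~\ref{lem:niveau}(i) and (iii), the part of $Q$ over this locus has niveau one.

Over the complement consider the \'etale double cover $B=\{s^2=\Delta-\Delta_0\neq0\}$. Give $s$ the weight $\frac32-q_1-q_2>0$. The weights of $s$ and $y$ add up to
\[
\tfrac32+\alpha(V_0)-2q_1-2q_2>3-2q_1-2q_2\,,
\]
so the components of $B$ are uniruled by Lemma~\ref{lem:uniruled}. Over $B$ the discriminant is a square, so the two rulings of the generic fibre are not interchanged by the Galois group. Multiples of their classes therefore come from divisors on $Q\times_{\C^3}B$. Lemma~\ref{lem:niveau} finishes the proof.
\end{proof}

\subsubsection*{The possible weights}

Let $V_0\in\mm^3$ be a potential in $m$ variables. On the coordinate subspace of a set $I$ of variables, at least $|I|$ partial derivatives are non-zero, since the critical point is isolated. Hence, as in \cite{KS}:
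\begin{quote}
$(*)$ There are at least $|I|$ indices $j$ for which $1-q_j$ is a sum of two or more weights from $I$, with repetitions allowed.
\end{quote}
Order the weights so that $q_1\geqslant\dots\geqslant q_m$. Applying $(*)$ to the first $k$ variables gives
\begin{equation}\label{eq:weights}
2q_k+q_{m+1-k}\leqslant1\,.
\end{equation}
Summing over $k$ we get $\alpha(V_0)\leqslant m/3$, that is, $c(V_0)\geqslant m$.

\begin{lemma}\label{lem:five}
Let $V_0\in\mm^3$ be a potential in five variables with $\alpha(V_0)>\frac32$. Either $V_0$ has total degree at most two in two of the variables, after a homogeneous linear change of coordinates, or its weights are, up to order,
\begin{equation}\label{eq:exceptions}
\big(\tfrac38,\tfrac5{16},\tfrac14,\tfrac14,\tfrac13\big)\,,\qquad
\big(\tfrac5{13},\tfrac4{13},\tfrac3{13},\tfrac14,\tfrac13\big)\qquad\text{or}\qquad
\big(\tfrac{13}{35},\tfrac{11}{35},\tfrac9{35},\tfrac8{35},\tfrac13\big)\,.
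\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:weights} we have $q_1<\frac12$ and $q_3\leqslant\frac13$. The first alternative holds in three cases.
\begin{itemize}
\item[-] If $q_2>\frac13$, use $x_1,x_2$.
\item[-] If $q_1>\frac13=q_2=q_3$, remove the monomial $x_2^3$ by a linear change of $x_2,x_3$, and use $x_1,x_2$.
\item[-] If $q_1=\dots=q_4=\frac13$, use that a cubic form in four variables vanishes on a two-dimensional subspace.
\end{itemize}
Two cases remain.

\medskip\noindent
\textsl{Case 1: $q_1\leqslant\frac13$ and $q_4<\frac13$.} Let $\rho_1\geqslant\dots\geqslant\rho_l$ be the weights below $\frac13$, so that $l\geqslant2$. Apply $(*)$ to the first $k$ of these. The sums involved have at least three terms, so at least $k$ weights are at most $1-3\rho_k$. If $\rho_k>\frac14$, this gives $\rho_{l+1-k}\leqslant1-3\rho_k$ and hence $\rho_k+\rho_{l+1-k}<\frac12$. By symmetry $\rho_k+\rho_{l+1-k}\leqslant\frac12$ for all $k$. Then $\alpha(V_0)\leqslant\frac{5-l}3+\frac l4\leqslant\frac32$, a contradiction.

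\medskip\noindent
\textsl{Case 2: $u:=q_1>\frac13$, $q_2\leqslant\frac13$ and $q_3<\frac13$.} By $(*)$ for $x_1$, another variable $x_v$ has weight $v=1-2u$. Call the three other weights $A\geqslant B\geqslant C$. Then $A\leqslant\frac13$, $B<\frac13$ and
\begin{equation}\label{eq:ABC}
A+B+C>\tfrac12+u\,.
\end{equation}
In particular $B+C>\frac12$, $B>\frac14$ and $C>\frac16$.

Let $q\in(\frac14,\frac13)$ be one of $A,B,C$, and suppose $1-q_j=kq$ with $k\geqslant2$. If $k=2$, then $q_j>\frac13$, so $x_j=x_1$ and $q$ equals $r:=\frac{1-u}2$. Otherwise $k=3$, $q_j<\frac14$ and $q+q_j<\frac12$. As any two of $A,B,C$ add up to more than $\frac12$, we get $x_j=x_v$, and $q$ equals $s:=\frac{2u}3$. By $(*)$ one of the two possibilities occurs.

If two of $A,B,C$ were equal to $q$, then by $(*)$ both possibilities would occur. This gives $u=\frac37$ and $q=\frac27$, contradicting \eqref{eq:ABC}. So those of $A,B,C$ which exceed $\frac14$ are distinct elements of $\{\frac13,r,s\}$.

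Suppose one of them is $s$, with $s\neq r$. Then $s>\frac14$ means $u>\frac38$. If $r$ did not occur, we would have $A+B+C\leqslant\frac13+s+\frac14<\frac12+u$. So $r$ occurs. By \eqref{eq:ABC} the third weight exceeds $\frac{5u}6>\frac14$. It therefore equals $\frac13$, and $u<\frac25$. Apply $(*)$ to the variables of weights $u$ and $s$. We find $q_j\in\{u,s,r,\frac13\}$ with $1-q_j\in\frac u3\Z$. This forces $3/u$ or $2/u$ to be an integer, which is impossible for $\frac38<u<\frac25$.

We conclude that
\[
A=\tfrac13\,,\qquad B=r\,,\qquad \tfrac{3u}2-\tfrac13<C\leqslant\tfrac14\,.
\]
Hence $u<\frac7{18}$ and $v>\frac29$. By $(*)$ for $x_v$, some $1-kv$ with $k\geqslant2$ is a weight. Since $1-2v>u$ and $1-4v<\frac19$, it is $1-3v=6u-2$. This cannot equal $u$ or $\frac13$, because $u<\frac7{18}$. So it equals $v$, $r$ or $C$, which means
\[
u=\tfrac38\,,\qquad u=\tfrac5{13}\qquad\text{or}\qquad C=6u-2\,.
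\]
The lower bound on $C$ becomes $C>\frac{11}{48}$, $C>\frac{19}{78}$ and $C>\frac29$, respectively. So $(*)$ shows in the same way that $1-3C\in[\frac14,\frac13)$ is a weight.

If $C=\frac14$, then $u\in\{\frac38,\frac5{13}\}$, and we obtain the first two entries of \eqref{eq:exceptions}. Otherwise $1-3C>\frac14$ equals $v$ or $r$. For $u=\frac38$ or $u=\frac5{13}$ we have $v\leqslant\frac14$, while $1-3C=r$ gives $C=\frac{11}{48}$ or $C=\frac3{13}$, against the lower bounds. For $C=6u-2$, the equation $1-3C=v$ leads back to $C=\frac14$. The equation $1-3C=r$ gives $u=\frac{13}{35}$, which is the third entry.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

Necessity is part of Theorem~\ref{thm:criterion}. Assume that $m+n$ is even and $T(V)\cong T(W)$, so that $c(V)=c(W)<6$. Adding a square to both if necessary, we may take $m$ and $n$ even. By Theorem~\ref{thm:criterion}(ii) we may replace either potential by an orbifold equivalent one.

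By the splitting lemma and \cite{Sa}, in suitable coordinates $V$ is a sum of squares plus a potential $V_0\in\mm^3$. If $c=0$, then $V_0$ is absent, and $V\sim W$ follows from Theorem~\ref{thm:ungraded} and $V\sim V+u^2+v^2$. Let $c>0$. By the same two facts we may assume that $V$ is $V_0$ or $V_0+w^2$. As $V_0$ has at most $c<6$ variables, $m\in\{2,4,6\}$. Also $\alpha(V)=\frac m2-\frac c6\notin\Z$.

We claim that after a further replacement, either $F_V$ has niveau one or $V=V_*+w^2$.

For $m=2$ the fibre $F_V$ is a curve. For $m=4$ we have $\alpha(V)>1$, so $F_V$ is a uniruled threefold by Lemma~\ref{lem:uniruled}. In both cases Lemma~\ref{lem:niveau}(iii) applies. For $m=6$ we have $V=V_0+w^2$ with $\alpha(V_0)>\frac32$. By Lemmas~\ref{lem:quadric} and~\ref{lem:five} only the weights \eqref{eq:exceptions} remain, and we number the variables in the order shown there.
\begin{itemize}
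\item[-] For the first entry, the only monomial of weight $1$ containing $x_2$ is $x_1x_2^2$. After rescaling, $V_0=x_1x_2^2+G(x_1,y)$ with $y=(x_3,x_4,x_5)$. The part of $F_V$ with $x_1=0$ is $\C\times\{w^2+G(0,y)=1\}$. The part with $x_1\neq0$ is, via $x_1=s^2$ and $w_\pm=w\pm\mathrm{i}sx_2$, the image of
\[
\big\{s\neq0\,,\ w_+w_-=1-G(s^2,y)\big\}
\]
under a finite map. In this variety the locus $w_+\neq0$ is open in $\C^5$, and the locus $w_+=0$ is open in $\C\times\{G(s^2,y)=1\}$. The two threefolds which appear have weight sums $\frac12+\frac14+\frac14+\frac13$ and $\frac3{16}+\frac14+\frac14+\frac13=\frac{49}{48}$. Both exceed $1$, so $F_V$ has niveau one by Lemmas~\ref{lem:uniruled} and~\ref{lem:niveau}.

\item[-] For the second entry, comparing denominators shows that $V_0=V_1(x_1,x_2,x_3)+x_4^4+x_5^3$ after rescaling. By \cite[Thm.\,1.5]{CRR} we have $x_4^4+x_5^3\sim x_4^{12}+x_5^2$. So $V\sim V_1+x_4^{12}$, which has four variables.

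\item[-] For the third entry, the monomials of weight $1$ are the five in \eqref{eq:Vstar}. Each of them is required by $(*)$. After rescaling, $V_0=V_*$.
\end{itemize}
This proves the claim, and the same applies to $W$.

If both Milnor fibres have niveau one, then $V\sim W$ by Lemma~\ref{lem:niveau}(iv) and Proposition~\ref{prop:dominated}. If both potentials equal $V_*+w^2$, there is nothing to prove.

Finally let $V=V_*+w^2$, and let $T(W)$ be dominated by $\K_1$. The potential $V$ is invertible, so by Proposition~\ref{prop:invertible} the Hodge structure $T(W)\cong T(V)$ is of CM type. Being dominated by $\K_1$, it is isomorphic to $H^1(A)$ for an abelian variety $A$ of CM type. By semisimplicity the map $H^1(A)\to T(W)$ lifts to a sum of spaces $H^1(S)$, and the lift is algebraic by the Lefschetz theorem on $(1,1)$-classes. So both $T(V)$ and $T(W)$ are dominated by the cohomology of CM abelian varieties. Proposition~\ref{prop:dominated} and (CM) give $V\sim W$. \qed

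\section{Examples and comparison to conformal field theory}\label{sec:comparison}

We derive the corollaries of Section~\ref{sec:intro}, after explaining how the ADE classification fits in.

\subsubsection*{Simple singularities}

If $c(V)<3$, all charges lie in $(-\frac12,\frac12)$. They are then determined by the eigenvalues $e^{2\pi\mathrm{i}r}$ of $(-1)^mh^*$, so every $h$-stable rational subspace is a subobject. Hence $T(V)$ is the cyclotomic field generated by $e^{-\pi\mathrm{i}c(V)/3}$, with charges depending only on $c(V)$. Theorem~\ref{thm:main} thus recovers \cite[Thm.\,1.5]{CRR}. There is no circularity, as we used that theorem only for $c\geqslant5$.

\subsubsection*{Abelian varieties}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
For $m$ even and $0<c<6$ we have $\alpha(V)\notin\Z$, so the charges of $T(V)$ lie in $(-1,1)\setminus\{0\}$. Up to a Tate twist, $T(V)$ is then a polarisable Hodge structure of weight one whose $(1,0)$-part is the part of negative charge. This defines $A_V$ with $H^1(A_V)=T(V)$. A charge is determined by its sign and by the eigenvalue of $h^*$. So isomorphisms of fractional Hodge structures are the equivariant isomorphisms in the isogeny category, and (i) follows from Theorem~\ref{thm:main}.

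For a plane cubic $E=\{V=0\}$, the invariant part of $H(V)$ is $H^2(\PP^2\setminus E)\cong H^1(E)$, with charges $\pm\frac12$. It contains $[dx]$ and is simple, so it equals $T(V)$. As $c(V)=3$, part (ii) follows from Theorem~\ref{thm:main}.
\end{proof}

For $m=2$ one can describe $A_V$ directly. Take the Jacobian of the smooth completion of the curve $V=1$. Then $A_V$ is its smallest quotient to which the differential $q_1x_1dx_2-q_2x_2dx_1$ descends.

\subsubsection*{Equal central charges}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The first two potentials have $c=3$, with $a=(\frac14,\frac14)$ and $a=(\frac13,\frac16)$. At $t=5$ their functions $r$ take the values $-\frac12$ and $\frac12$, so they are not equivalent.

For $Q_{17}$ and $W_{17}$ we find $a=(\frac3{10},\frac12,\frac1{10})$ and $a=(\frac15,\frac15,\frac12)$. For $t=1,3,7,9$ both give the values $-\frac35,\frac15,-\frac15,\frac35$. So $T(Q_{17})\cong T(W_{17})$ by Section~\ref{subsec:invertible}. Since $c=\frac{18}5$, Theorem~\ref{thm:main} applies without (CM).
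\end{proof}

\subsubsection*{Topological defects}

In the physical interpretation, factorisations of $W-V$ describe topological defects and $H(V)\otimes\C$ is the space of Ramond ground states, graded by R-charge. For rational conformal field theories, a common rational chiral algebra is known to give an orbifold equivalence, as recalled in \cite[Sect.\,3]{CRR}. The results above replace this condition, for Landau-Ginzburg models, by one on periods which also covers continuous families. Angius and Volpato \cite{AV} relate topological defects of a Calabi-Yau sigma model to Hodge endomorphisms. Theorem~\ref{thm:criterion} may be read as a counterpart for defects between two different Landau-Ginzburg models.

\begin{thebibliography}{BFM}

\bibitem[An]{An} G.~Anderson, \textsl{Cyclotomy and an extension of the Taniyama group}, Compositio Math. \textbf{57} (1986).

\bibitem[AV]{AV} R.~Angius and R.~Volpato, \textsl{Hodge loci and complex multiplication via generalized symmetries in Calabi-Yau sigma models}, arXiv:2605.30418.

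\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \textsl{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem[BFM]{BFM} P.~Baum, W.~Fulton and R.~MacPherson, \textsl{Riemann-Roch for singular varieties}, Publ. Math. IH\'ES \textbf{45} (1975).

\bibitem[Br]{Br} M.~K.~Brown, \textsl{Kn\"orrer periodicity and Bott periodicity}, Doc. Math. \textbf{21} (2016).

\bibitem[BW]{BW} M.~K.~Brown and M.~E.~Walker, \textsl{The Hodge structure on the singularity category of a complex hypersurface}, arXiv:2407.09988.

\bibitem[CaM]{CM} N.~Carqueville and D.~Murfet, \textsl{Adjunctions and defects in Landau-Ginzburg models}, Adv. Math. \textbf{289} (2016).

\bibitem[CRR]{CRR} N.~Carqueville, A.~Ros Camacho and I.~Runkel, \textsl{Orbifold equivalent potentials}, J. Pure Appl. Algebra \textbf{220} (2016), arXiv:1311.3354.

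\bibitem[CR]{CR} N.~Carqueville and I.~Runkel, \textsl{Orbifold completion of defect bicategories}, Quantum Topol. \textbf{7} (2016), arXiv:1210.6363.

\bibitem[CoM]{CoMu} A.~Conte and J.~P.~Murre, \textsl{The Hodge conjecture for fourfolds admitting a covering by rational curves}, Math. Ann. \textbf{238} (1978).

\bibitem[Ei]{Ei} D.~Eisenbud, \textsl{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem[FK]{FK} D.~Favero and T.~L.~Kelly, \textsl{The Chern character of a coherent sheaf on a smooth projective hypersurface}, arXiv:2609.12759.

\bibitem[Io]{Io} A.~Ionov, \textsl{McKay correspondence and orbifold equivalence}, J. Pure Appl. Algebra \textbf{227} (2023), arXiv:2202.12135.

\bibitem[Iv]{Iv} B.~Iversen, \textsl{Local Chern classes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{9} (1976).

\bibitem[Ja]{Ja} U.~Jannsen, \textsl{Mixed Motives and Algebraic K-Theory}, Lecture Notes in Math. \textbf{1400}, Springer, 1990.

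\bibitem[KR]{KR} T.~Kluck and A.~Ros Camacho, \textsl{Computational aspects of orbifold equivalence}, arXiv:1901.09019.

\bibitem[Ko]{Ko} J.~Koll\'ar, \textsl{Singularities of the Minimal Model Program}, Cambridge University Press, 2013.

\bibitem[KS]{KS} M.~Kreuzer and H.~Skarke, \textsl{On the classification of quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992).

\bibitem[Mi]{Mi} J.~S.~Milne, \textsl{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem[MM]{MM} Y.~Miyaoka and S.~Mori, \textsl{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986).

\bibitem[NR]{NR} R.~Newton and A.~Ros Camacho, \textsl{Strangely dual orbifold equivalence I}, J. Singul. \textbf{14} (2016), arXiv:1509.08069.

\bibitem[OAI]{OAI} OpenAI, \textsl{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, \texttt{github.com/openai/math}.

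\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob, \textsl{Chern characters and Hirzebruch-Riemann-Roch formula for matrix factorizations}, Duke Math. J. \textbf{161} (2012), arXiv:1002.2116.

\bibitem[Ra]{Ra} A.~Rarovskii, \textsl{Non-invertible quasihomogeneous singularities and their Landau-Ginzburg orbifolds}, J. Singul. \textbf{28} (2025).

\bibitem[RW]{RW} A.~Recknagel and P.~Weinreb, \textsl{Orbifold equivalence: structure and new examples}, arXiv:1708.08359.

\bibitem[Sa]{Sa} K.~Saito, \textsl{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. \textbf{14} (1971).

\bibitem[SS]{SS} J.~Scherk and J.~Steenbrink, \textsl{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985).

\bibitem[ST]{ST} M.~Sebastiani and R.~Thom, \textsl{Un r\'esultat sur la monodromie}, Invent. Math. \textbf{13} (1971).

\bibitem[Shi]{Sh} T.~Shioda, \textsl{An explicit algorithm for computing the Picard number of certain algebraic surfaces}, Amer. J. Math. \textbf{108} (1986).

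\bibitem[SK]{SK} T.~Shioda and T.~Katsura, \textsl{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979).

\bibitem[Sho]{Sho} M.~Shoemaker, \textsl{A topological Chern character for matrix factorizations}, arXiv:2607.21788.

\bibitem[St]{St} J.~Steenbrink, \textsl{Intersection form for quasi-homogeneous singularities}, Compositio Math. \textbf{34} (1977).

\end{thebibliography}

\end{document}
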